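\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic Spectra and the Diameter of a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a tree $T$ of diameter $d$, let $q(T)$ be the least number of distinct eigenvalues of a real symmetric matrix with graph $T$, and let $q^*(T)$ be the least number when the distinct eigenvalues must be algebraically independent. It is shown that $q(T)\le q^*(T)\le (d+3)\,b(T)$, where $b(T)$ is the largest order of a subtree of maximum degree at most $3$. In particular $q(T)\le (d+3)2^{(d+3)/2}$, whatever the degrees of $T$. For $q^*$ exponential growth is unavoidable, so its maximum over trees of diameter at most $d$ is $2^{\Theta(d)}$. The same methods give a sharp threshold: $q^*(T)$ is at most quadratic in $d$ if every vertex of degree at least $3$ has degree at least $d/2$, and it can be exponential if $1/2$ is replaced by any smaller constant.
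\end{abstract}

\section{Introduction}

The subject of this paper is the number of distinct eigenvalues that the shape of a tree forces on a symmetric matrix. We first fix some notation.

Let $T$ be a finite tree. Its \emph{diameter} $d(T)$ is the number of edges on a longest path, and a vertex of degree $1$ is \emph{pendant}. A \emph{subtree} is a connected subgraph. We write $b(T)$ for the largest number of vertices in a subtree of maximum degree at most $3$. The corresponding number for maximum degree at most $2$ is $d(T)+1$.

Suppose that a vertex $r$ has been chosen as the \emph{root}. The \emph{depth} of a vertex $v$ is its distance from $r$, and its \emph{children} are its neighbors of greater depth. The subtree formed by $v$ and its descendants is $T_v$. The \emph{height} of $v$ is the largest distance from $v$ to a vertex of $T_v$, and the height of $T$ is that of $r$. If $r$ is a middle vertex of a longest path, then $T$ has height $\lceil d(T)/2\rceil$.

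Let $S(T)$ be the set of real symmetric matrices $A=[a_{uv}]$, indexed by the vertices of $T$, such that for $u\ne v$ the entry $a_{uv}$ is nonzero exactly when $uv$ is an edge. Such matrices are called \emph{acyclic}. The principal submatrix on a vertex set $U$ is $A[U]$. The number of distinct eigenvalues of $A$ is $q(A)$, and $q(T)$ is the minimum of $q(A)$ over $S(T)$.

The Inverse Eigenvalue Problem for trees (IEP-T) asks for the spectra of the matrices in $S(T)$. For a list $\mathbf m=\langle m_1,\ldots,m_k\rangle$ of positive integers, let $\Sigma(T,\mathbf m)$ be the set of points $\lambda_1<\cdots<\lambda_k$ of $\R^k$ such that some matrix in $S(T)$ has characteristic polynomial $\prod_i(x-\lambda_i)^{m_i}$. The list $\mathbf m$ is \emph{spectrally arbitrary} if $\Sigma(T,\mathbf m)$ contains every increasing $k$-tuple. We call it \emph{generic} if $\Sigma(T,\mathbf m)$ has nonempty interior, which is a weaker requirement. Let $q^*(T)$ be the least length of a generic list. Equivalently (Proposition~\ref{generic}), $q^*(T)$ is the minimum of $q(A)$ over those $A\in S(T)$ whose distinct eigenvalues are algebraically independent over $\Q$. Finally, let $C(d)$ and $C^*(d)$ be the suprema of $q(T)$ and $q^*(T)$ over all trees of diameter at most $d$.

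Leal Duarte and Johnson \cite{LDJ} proved that $q(T)\ge d(T)+1$. Equality holds for linear trees \cite{JW} and for all trees with $d(T)\le5$, while $C(6)=8$ \cite{AHS,BF,JS}. Using the Smith Normal Form, Kim and Shader \cite{KS} found infinitely many trees with $q(T)\ge\frac98d(T)+\frac12$. Much less is known about upper bounds. Since the degrees are unrestricted, it is not obvious that $C(d)$ is finite. Finiteness was shown by Shader, who described the bound as possibly ``super-super-exponential'' (see \cite[Section 3]{AACFMN}), and by Johnson and Saiago \cite{JS}. We know of no earlier singly exponential bound.

A second line of work concerns the gap between the IEP-T and the determination of multiplicity lists. Barioli and Fallat \cite{BF} found a realizable list that is not generic, and Kim and Shader \cite{KS} gave an example on ten vertices. Fallat et al.\ \cite{FHL} found lists that determine the spectrum up to shifting and scaling. These results treat particular lists. They do not say how long a list must be before its eigenvalues can move freely.

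In this paper we bound $C(d)$ by a single exponential and show that $C^*(d)$ grows exponentially. Section~2 collects the facts about resolvents and generic lists that we need. In Section~3 we introduce labelings of a rooted tree and turn each labeling into an open set of spectra. In Section~4 we construct a labeling for every tree and obtain
$$
d(T)+1\ \le\ q(T)\ \le\ q^*(T)\ \le\ (d(T)+3)\,b(T).
$$
It follows that $q(T)$ is polynomial in $d(T)$ for trees of bounded pathwidth. In Section~5 we show that every generic list for a complete binary tree is exponentially long in the diameter, although the tree has a list of quadratic length. Together these results give
$$
(9/8)^{\lfloor d/2\rfloor-2}\ \le\ C^*(d)\ \le\ (d+3)\,2^{(d+3)/2},\qquad C(d)\le C^*(d).
$$
In Section~6 we show that exponential growth disappears when all branching vertices have degree at least $d/2$, and that the constant $1/2$ is best possible. The exponential lower bounds concern $q^*$ only. We do not decide whether $C(d)$ itself is bounded by a polynomial.

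\section{Resolvents and Generic Multiplicity Lists}

In this section we describe the eigenvalues of an acyclic matrix in terms of one rational function for each vertex. This material is standard. The recursion (\ref{schur}) underlies Leal Duarte's construction of acyclic matrices \cite{D}, and versions of the counts in Lemma~\ref{basic} appear in \cite{AHS}.

For a finite set $X\subset\R$, put $\Pi_X(x)=\prod_{\lambda\in X}(x-\lambda)$. Let $T$ be a tree with root $r$, and let $A\in S(T)$. For each vertex $v$, let
$$
G_v(x)=\frac{\det(xI-A[T_v\setminus\{v\}])}{\det(xI-A[T_v])},
$$
where an empty determinant is $1$. This is the $(v,v)$ entry of $(xI-A[T_v])^{-1}$. By the spectral theorem its poles are real and simple, and its residues are positive and sum to $1$. Let $Z_v$ be the set of poles of $G_v$, and let $P_v$ be the union of the sets $Z_c$ over the children $c$ of $v$. A number is \emph{shared at $v$} if it lies in $Z_c$ for at least two children $c$ of $v$. Taking a Schur complement gives
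\begin{equation}\label{schur}
\frac1{G_v(x)}=x-a_{vv}-\sum_{c\text{ child of }v}a_{vc}^2\,G_c(x).
\end{equation}

\begin{lemma}\label{basic}
Let $T$ be a tree with root $r$, and let $A\in S(T)$. Then the following hold:
\begin{itemize}
\item[\rm(a)] $G_v=\Pi_{P_v}/\Pi_{Z_v}$, $\;P_v\cap Z_v=\emptyset$, and $|Z_v|=|P_v|+1$ for every vertex $v$;
\item[\rm(b)] $\displaystyle\det(xI-A)=\Pi_{Z_r}\prod_{v}\frac{\prod_{c\text{ child of }v}\Pi_{Z_c}}{\Pi_{P_v}}$;
\item[\rm(c)] the eigenvalues of $A$ are the elements of $Z_r$ and the numbers that are shared at some vertex.
\end{itemize}
\end{lemma}

\begin{proof}
The residues of the functions $G_c$ are positive, so no poles cancel on the right side of (\ref{schur}). Thus $1/G_v$ has a simple pole at each point of $P_v$ and no other finite pole. Since $xG_v(x)\to1$ as $x\to\infty$, (a) follows.

The numerator in the definition of $G_v$ is $\prod_c\det(xI-A[T_c])$. Hence, by induction, $\det(xI-A)=\prod_v 1/G_v=\prod_v\Pi_{Z_v}/\Pi_{P_v}$, and regrouping gives (b). The factor belonging to $v$ in (b) is a polynomial whose zeros are the numbers shared at $v$. This proves (c).
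\end{proof}

By (a), $|Z_v|>|Z_c|$ for each child $c$ of $v$. Together with (c), this gives
\begin{equation}\label{size}
1+\mbox{height of }v\ \le\ |Z_v|\ \le\ q(A).
\end{equation}

\begin{proposition}\label{generic}
The following are equivalent: {\rm(a)} the list $\mathbf m$ is generic for $T$; {\rm(b)} $\Sigma(T,\mathbf m)$ has positive Lebesgue measure; {\rm(c)} $\Sigma(T,\mathbf m)$ contains a point whose coordinates are algebraically independent over $\Q$.
\end{proposition}

\begin{proof}
Clearly (a) implies (b). The points with algebraically dependent coordinates lie on countably many hypersurfaces, so (b) implies (c). By the Tarski--Seidenberg theorem \cite{BCR}, $\Sigma(T,\mathbf m)$ is a finite union of sets, each defined by finitely many polynomial equations and strict inequalities with rational coefficients. If one of these sets contains a point as in (c), then all of its equations are trivial, and it is open. Thus (c) implies (a).
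\end{proof}

\section{Acyclic Matrices from Labelings}

In this section we construct matrices with few distinct eigenvalues from combinatorial data. The Implicit Function Theorem has been used before to produce matrices with a given tree and given eigenvalues \cite{HMS,JNS}. Here it is applied at one vertex at a time, to the poles and residues in (\ref{schur}), after these have been placed on different scales.

The idea is as follows. Each pole of $G_v$ will lie near a positive integer, its label. For a \emph{free} label we can prescribe both the pole and its residue. For a \emph{tied} label we can prescribe only the pole, and the residue is small. When several children have a pole in common, we need to control the total residue there. This is possible if the label is free for at least one of them.

\begin{definition}\label{labeling}
{\rm A \emph{labeling} of a rooted tree assigns to each vertex $v$ two disjoint finite sets of positive integers, a nonempty set $K_v$ of \emph{free labels} and a set $L_v$ of \emph{tied labels}. With $o(v)=\min K_v$, the following must hold at every vertex $v$:
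\begin{itemize}
\item[(L1)] each child $c$ satisfies $L_c\subseteq L_v$, and either $K_c\subseteq K_v$ (then $c$ is a \emph{main child}) or $K_c\subseteq L_v$ (then $c$ is a \emph{side child});
\item[(L2)] the sets $K_c$ of the main children partition $K_v\setminus\{o(v)\}$;
\item[(L3)] a label that lies in $L_c$ for two different children $c$ lies in $K_{c'}$ for some child $c'$.
\end{itemize}
A label $j\in L_v$ is \emph{covered at $v$} if $j\in K_c$ for some child $c$ of $v$.}
\end{definition}

It follows from (L1)--(L3) that
\begin{equation}\label{twice}
\mbox{a label in $K_c\cup L_c$ for two different children $c$ of $v$ is covered at $v$.}
\end{equation}

Fix a labeling of a tree $T$ with root $r$ and height $h$. We define integers $k_v(j)$ and $k'_v(j)$, for $j\in L_v$, from the root downward. Put $k_r(j)=0$ and
$$
k'_v(j)=\begin{cases}k_v(j)-\operatorname{sgn}(j-o(v))&\mbox{if $j$ is covered at $v$,}\\ k_v(j)&\mbox{otherwise.}\end{cases}
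$$
For a child $c$ of $v$ and $j\in L_c$, put $k_c(j)=k'_v(j)$. A label can be covered only at a vertex that has a child, so all of these integers lie in $[-h,h]$.

Introduce real parameters $\eps$ and $\xi_{j,k}$, for $j\in L_r$ and $-h\le k\le h$, and put
$$
\lambda_{j,k}=j+\eps^j\xi_{j,k}.
$$
A \emph{parameter point for $v$} consists of $\eps$, all the $\xi_{j,k}$, real numbers $y_i$ and $\omega_i$ for $i\in K_v$, and real numbers $\zeta_j$ for $j\in L_v$. We put $z_j=j+\eps^j\zeta_j$. A parameter point is a \emph{base point} if
$$
\eps=0,\qquad \xi_{j,k}=k,\qquad y_i=i,\qquad \omega_i>0,\qquad \zeta_j=k_v(j).
$$

\begin{lemma}\label{construct}
Each base point for $v$ has a neighborhood $\mathcal N$, carrying analytic functions $\theta_j$ $(j\in L_v)$, with the following property. For every point of $\mathcal N$ with $\eps>0$ there are a matrix in $S(T_v)$ and a number $\kappa>0$ such that
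\begin{itemize}
\item[\rm(a)] $\displaystyle \kappa\,G_v(x)=\sum_{i\in K_v}\frac{\eps^{\,i-o(v)}\omega_i}{x-y_i}+\sum_{j\in L_v}\frac{\eps^j\theta_j}{x-z_j}$;
\item[\rm(b)] every number shared at a vertex of $T_v$ is one of the $\lambda_{j,k}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the height of $v$. The argument includes the case in which $v$ has no children. Write $o=o(v)$ and $K'=K_v\setminus\{o\}$. For $j\in L_v$, let $n_j$ be the number of children $c$ with $j\in K_c$, so that $j$ is covered exactly when $n_j>0$.

\medskip\noindent
{\bf The unknowns.} We list the unknowns together with their values at the given base point:
$$
\begin{array}{lll}
a, && \mbox{with base value } o;\\
\delta_i,\ \rho_i &(i\in K'), &\mbox{with base values } (i-o)\omega_i/\omega_o,\ \ (i-o)^2\omega_i/\omega_o;\\
\rho_j &(j\in L_v\mbox{ covered}), &\mbox{with base value } |j-o|/n_j;\\
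\mu_j &(j\in L_v\mbox{ not covered}), &\mbox{with base value } k_v(j).
\end{array}
$$
For covered $j$ we put $\mu_j=\xi_{j,k'_v(j)}$. For $j$ not covered we put $\rho_j=0$. Let
$$
p_i=y_i-\eps^{\,i-o}\delta_i\quad(i\in K'),\qquad\quad p_j=j+\eps^j\mu_j\quad(j\in L_v).
$$
We work so close to the base values that every $y_\ell$, $z_\ell$ and $p_\ell$ is within $1/3$ of its label $\ell$.

For each child $c$, form a parameter point for $c$ with the same $\eps$ and $\xi_{j,k}$, taking $(p_\ell,\rho_\ell)$ in place of $(y_\ell,\omega_\ell)$ for $\ell\in K_c$, and $\mu_j$ in place of $\zeta_j$ for $j\in L_c$. At the base values we have $p_\ell=\ell$, $\rho_\ell>0$ and $\mu_j=k'_v(j)=k_c(j)$, so this is a base point for $c$. By induction we obtain functions $\theta^c_j$, which are analytic in the parameters for $v$ and the unknowns near their base values. When $\eps>0$ we also obtain a matrix $A_c\in S(T_c)$ and a number $\kappa_c>0$.

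\medskip\noindent
{\bf The matrix.} Put $e_c=o(c)-o$ for a main child and $e_c=o(c)$ for a side child. In both cases $e_c\ge1$. Define
$$
R_j=n_j\rho_j+\sum_{c:\ j\in L_c}\eps^{e_c}\theta_j^c\qquad(j\in L_v)
$$
and
\begin{equation}\label{F}
F(x)=x-a-\sum_{i\in K'}\frac{\eps^{\,i-o}\rho_i}{x-p_i}-\sum_{j\in L_v}\frac{\eps^jR_j}{x-p_j}.
\end{equation}
For $\eps>0$, let $A\in S(T_v)$ have $a_{vv}=a$, $\;a_{vc}=(\eps^{e_c}\kappa_c)^{1/2}$ and $A[T_c]=A_c$. By (L1), (L2) and part (a) for the children, $F=x-a-\sum_c\eps^{e_c}\kappa_cG_c$. Hence (\ref{schur}) gives $G_v=1/F$.

The poles of $G_c$ are among the $p_\ell$ with $\ell\in K_c\cup L_c$. By (\ref{twice}), a number shared at $v$ is therefore $p_j$ for some covered $j$, and then $p_j=\lambda_{j,k'_v(j)}$. Together with the inductive hypothesis, this proves (b). It remains to choose the unknowns so that (a) holds.

\medskip\noindent
{\bf The equations.} For $\ell\in K'\cup L_v$, let $F_\ell$ be obtained from (\ref{F}) by omitting the term with denominator $x-p_\ell$. Then $F_\ell$ near $x=\ell$, and $F$ near $x=o$, are analytic in $x$, the parameters and the unknowns. Each of them equals $x-a$ when $\eps=0$. With primes on $F$ and $F_\ell$ denoting derivatives in $x$, consider the system
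\begin{align}
F(y_o)&=0,\label{E1}\\
\omega_i\bigl(F_i(y_i)+\eps^{\,i-o}\delta_iF_i'(y_i)\bigr)&=\omega_o\,\delta_iF'(y_o)&&(i\in K'),\label{E2}\\
\delta_iF_i(y_i)&=\rho_i&&(i\in K'),\label{E3}\\
(\zeta_j-\mu_j)F_j(z_j)&=R_j&&(j\in L_v).\label{E4}
\end{align}
Since every $e_c$ is positive, at $\eps=0$ the system becomes
$$
y_o-a=0,\qquad \omega_i(y_i-a)=\omega_o\delta_i,\qquad \delta_i(y_i-a)=\rho_i,\qquad(\zeta_j-\mu_j)(j-a)=n_j\rho_j.
$$
The base values satisfy these equations. For the last one, note that $\zeta_j-\mu_j$ has base value $\operatorname{sgn}(j-o)$ if $j$ is covered, and $0$ otherwise.

Order the unknowns as $a$, the $\delta_i$, the $\rho_i$ $(i\in K')$, and then the unknown $\rho_j$ or $\mu_j$ for each $j\in L_v$. At the base values, the Jacobian matrix of the system with respect to the unknowns is triangular. Its diagonal entries are $-1$, $-\omega_o$, $-1$, and $-n_j$ or $-(j-o)$, respectively, and none of these is zero. By the Implicit Function Theorem, the system has a solution that is analytic in the parameters on a neighborhood $\mathcal N$ of the base point and takes the base values there.

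\medskip\noindent
{\bf The residues.} Take a point of $\mathcal N$ with $\eps>0$. Write $w_i=y_i$ for $i\in K'$ and $w_j=z_j$ for $j\in L_v$. Equations (\ref{E3}) and (\ref{E4}) say that $(x-p_\ell)F(x)$ vanishes at $w_\ell$. Thus the monic polynomial $F(x)\prod_\ell(x-p_\ell)$, of degree $|K_v|+|L_v|$, has as its zeros the distinct numbers $y_o$ and $w_\ell$. Consequently $1/F$ vanishes at infinity and has at most simple poles, all at these points. Its residue at $y_o$ is $1/F'(y_o)$, and its residue at $w_\ell$ is
\begin{equation}\label{res}
\frac{w_\ell-p_\ell}{F_\ell(w_\ell)+(w_\ell-p_\ell)F'_\ell(w_\ell)}.
\end{equation}
The denominator in (\ref{res}) has base value $\ell-o\ne0$, and $\kappa=\omega_oF'(y_o)$ has base value $\omega_o>0$. After shrinking $\mathcal N$, we may assume that these denominators are nonzero and that $\kappa>0$ throughout $\mathcal N$.

The residue of $\kappa/F$ at $y_o$ is $\omega_o$. By (\ref{E2}) and (\ref{res}), its residue at $y_i$ is $\eps^{\,i-o}\omega_i$. Its residue at $z_j$ is $\eps^j\theta_j$, where
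$$
\theta_j=\frac{\kappa\,(\zeta_j-\mu_j)}{F_j(z_j)+\eps^j(\zeta_j-\mu_j)F_j'(z_j)}
$$
is analytic on $\mathcal N$. (It may be zero.) This proves (a).
\end{proof}

\begin{theorem}\label{labelbound}
If a tree $T$ with root $r$ and height $h$ has a labeling, then
$$
q^*(T)\le|K_r|+(2h+1)\,|L_r|.
$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{construct} to $r$, with $\omega_i=1$ and $\zeta_j=\xi_{j,0}$, so that $z_j=\lambda_{j,0}$. Fix a sufficiently small $\eps>0$, and let the $y_i$ and $\xi_{j,k}$ range over small open intervals about their base values. By Lemma~\ref{basic}(c), each resulting matrix has all of its eigenvalues among the $|K_r|+(2h+1)|L_r|$ numbers $y_i$ and $\lambda_{j,k}$. These numbers range independently over open intervals, so they can be chosen to be algebraically independent. The result follows from Proposition~\ref{generic}.
\end{proof}

\begin{example}
{\rm Let $T$ be the tree on ten vertices in which $r$ has three children $c_1,c_2,c_3$, each with two pendant children. Kim and Shader \cite{KS} showed that the list $\langle1,2,4,2,1\rangle$ is realizable for $T$ but forces $\lambda_1+\lambda_5=\lambda_2+\lambda_4$.

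Label $r$ by $(K_r,L_r)=(\{1\},\{2,3\})$, label $c_1$ and $c_3$ by $(\{2\},\{3\})$, and label $c_2$ by $(\{3\},\{2\})$. Label each child of $c_i$ by $(L_{c_i},\emptyset)$. The construction, together with (\ref{size}), gives $Z_r=\{y_1,\lambda_{2,0},\lambda_{3,0}\}$ and $Z_{c_i}=\{\lambda_{2,-1},\lambda_{3,-1}\}$. The number shared at $c_1$ and $c_3$ is $\lambda_{3,-2}$, and the number shared at $c_2$ is $\lambda_{2,0}$. By Lemma~\ref{basic}(b), the eigenvalues
$$
y_1<\lambda_{2,-1}<\lambda_{2,0}<\lambda_{3,-2}<\lambda_{3,-1}<\lambda_{3,0}
$$
have multiplicities $\langle1,2,2,2,2,1\rangle$. Hence this list is generic.}
\end{example}

\section{An Upper Bound on $q(T)$}

In this section we show that every rooted tree has a labeling whose size depends only on the two largest branches at each vertex. The third and fourth branches cover the labels that have to be shared, and any further branches reuse these labels.

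Define $f(v)$ from the bottom of the tree upward. List the children of $v$ as $c_1,\ldots,c_m$, so that the numbers $f_i=f(c_i)$ are nonincreasing. Put $f_i=0$ for $i>m$, and let
$$
f(v)=1+f_1+f_2.
$$
By induction, $f(v)$ is the order of a subtree of $T_v$ that contains $v$ and in which every vertex has at most two children. Hence, if $T$ has height $h$, then
\begin{equation}\label{fb}
f(r)\le b(T)\qquad\mbox{and}\qquad f(r)<2^{h+1}.
\end{equation}

\begin{lemma}\label{exists}
Let $K$ and $L$ be disjoint sets of positive integers with $|K|=|L|=f(v)$. Then $T_v$ has a labeling with $K_v=K$ and $L_v=L$.
\end{lemma}

\begin{proof}
We use induction on the height of $v$. It suffices to choose, for each child $c$, disjoint sets $K_c$ and $L_c$ of size $f(c)$ so that (L1)--(L3) hold at $v$.

Split $K\setminus\{\min K\}$ into sets $M_1$ and $M_2$ of sizes $f_1$ and $f_2$. Choose pairwise disjoint subsets $Q,Q',N_1,N_2$ of $L$ with
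$$
|Q|=|Q'|=f_3,\qquad|N_1|=f_1-f_3,\qquad|N_2|=f_2-f_3.
$$
This is possible because these sizes add up to $f_1+f_2<|L|$. Label the children that exist as follows:
$$
\begin{array}{lll}
K_{c_i}=M_i,&L_{c_i}=Q\cup N_i&\mbox{for } i=1,2;\\
K_{c_3}=Q,&L_{c_3}=Q';\\
K_{c_i}\subseteq Q',&L_{c_i}\subseteq Q,&\mbox{both of size $f_i$, for } i\ge4.
\end{array}
$$
The last choice is possible because $f_i\le f_3$. Conditions (L1) and (L2) hold, with $c_1$ and $c_2$ as the main children. A label that lies in two of the sets $L_{c_i}$ lies in $Q=K_{c_3}$, so (L3) holds.
\end{proof}

\begin{theorem}\label{upper}
Let $T$ be a tree of diameter $d$. Then
$$
q(T)\le q^*(T)\le(d+3)\,b(T)\qquad\mbox{and}\qquad q^*(T)\le(d+3)\,2^{(d+3)/2}.
$$
\end{theorem}

\begin{proof}
Root $T$ so that its height is $h=\lceil d/2\rceil$. Lemma~\ref{exists} and Theorem~\ref{labelbound} give $q^*(T)\le(2h+2)f(r)$. Since $2h+2\le d+3$, both bounds follow from (\ref{fb}).
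\end{proof}

Recall that a tree has \emph{pathwidth} at most $p$ if there is a sequence of nonempty vertex sets, each of size at most $p+1$, such that every vertex and every edge is contained in one of the sets, and the sets containing any given vertex are consecutive.

\begin{corollary}\label{pathwidth}
If $T$ has diameter $d$ and pathwidth at most $p$, then
$$
q(T)\le q^*(T)\le2(d+3)^{p+1}.
$$
\end{corollary}

\begin{proof}
Let $N(p)$ be the largest order of a tree with maximum degree at most $3$, diameter at most $d$ and pathwidth at most $p$. Then $b(T)\le N(p)$ and $N(0)=1$. In such a tree with $p\ge1$, a path from a vertex of the first set to a vertex of the last set meets every set. Deleting it therefore leaves components of pathwidth at most $p-1$. The path has at most $d+1$ vertices, and at most $d+3$ edges leave it. Thus $N(p)+1\le(d+3)(N(p-1)+1)$, and so $N(p)<2(d+3)^p$. Now apply Theorem~\ref{upper}.
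\end{proof}

\section{Relationship between $d(T)$ and $q^*(T)$}

In this section we show that the exponential in Theorem~\ref{upper} cannot be avoided for generic spectra. Let $B(h,0)$ be the complete binary tree of height $h$. It has $2^{h+1}-1$ vertices and diameter $2h$. For use in Section~6, let $B(h,D)$ be obtained by attaching $D$ new pendant children to every vertex of $B(h,0)$. We call the original vertices \emph{core} vertices.

Fix $A\in S(B(h,D))$. For a core vertex $v$, put $s_v=|Z_v|$. If $v$ has core children $c_1$ and $c_2$, put
$$
U_v=Z_{c_1}\cap Z_{c_2}\qquad\mbox{and}\qquad t_v=|U_v|.
$$
By Lemma~\ref{basic}, $U_v$ consists of eigenvalues of $A$, and
\begin{equation}\label{st}
t_v\ge s_{c_1}+s_{c_2}-s_v.
\end{equation}
Since $s_v\le q(A)$, a matrix with few distinct eigenvalues must have large sets $U_v$ at most levels. The next lemma shows that algebraic independence prevents this at three consecutive levels.

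\begin{lemma}\label{local}
Suppose that the set $\Lambda$ of distinct eigenvalues of $A$ is algebraically independent over $\Q$. Let $v$ be a core vertex whose depth is between $1$ and $h-2$, with parent $u$ and core children $c_1,c_2$. Then
$$
t_u+2t_v+t_{c_1}+t_{c_2}\le2s_v+s_{c_1}+s_{c_2}+D.
$$
\end{lemma}

\begin{proof}
Write $U=U_v$ and $w_i=a_{vc_i}^2$. Let $\beta(x)$ be the sum of the terms $a_{vc}^2G_c$ over the $D$ attached children $c$ of $v$. It has at most $D$ poles and vanishes at infinity. Multiplying (\ref{schur}) by $\Pi_U$ and using Lemma~\ref{basic}(a), we obtain
\begin{equation}\label{identity}
\frac{\Pi_{Z_v}}{\Pi_{P_v\setminus U}}+w_1\frac{\Pi_{P_{c_1}}}{\Pi_{Z_{c_1}\setminus U}}+w_2\frac{\Pi_{P_{c_2}}}{\Pi_{Z_{c_2}\setminus U}}=\bigl(x-a_{vv}-\beta(x)\bigr)\,\Pi_U.
\end{equation}
Let
$$
X=Z_v\cup P_{c_1}\cup P_{c_2}\cup(P_v\setminus U),
$$
and let $\mathbb F$ be the field generated over $\Q$ by $X$, $w_1$ and $w_2$. Since $Z_{c_i}\subseteq P_v$, the left side of (\ref{identity}) lies in $\mathbb F(x)$. The right side is not the zero function, and it vanishes at all but at most $D$ elements of $U$. Hence at least $t_v-D$ elements of $U$ are algebraic over $\mathbb F$.

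On the other hand, $U\subseteq P_v$ and $U\subseteq Z_{c_i}$, so Lemma~\ref{basic}(a) shows that $U$ is disjoint from $X$. As $U\subseteq\Lambda$, the elements of $U$ are algebraically independent over $\mathbb F_0=\Q(X\cap\Lambda)$. Therefore $t_v-D$ is at most the transcendence degree of $\mathbb F$ over $\mathbb F_0$, which is at most $|X\setminus\Lambda|+2$.

Finally, $Z_v$ contains the subset $U_u$ of $\Lambda$, and $P_{c_i}$ contains the subset $U_{c_i}$ of $\Lambda$. Thus
$$
t_v-D\le(s_v-t_u)+(s_{c_1}-1-t_{c_1})+(s_{c_2}-1-t_{c_2})+(s_v-1-t_v)+2,
$$
and the result follows.
\end{proof}

\begin{theorem}\label{lower}
For $0\le D\le h$,
$$
q^*(B(h,D))\ge(9/8)^{h-D-2}.
$$
\end{theorem}

\begin{proof}
Let $A\in S(B(h,D))$ have $q$ distinct eigenvalues, and suppose that they are algebraically independent. Let $\sigma_j$ and $\tau_j$ be the averages of $s_v$ and $t_v$ over the core vertices of depth $j$. Averaging (\ref{st}) gives $\tau_j\ge2\sigma_{j+1}-\sigma_j$ for $0\le j<h$. Averaging Lemma~\ref{local} gives
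$$
\tau_{j-1}+2\tau_j+2\tau_{j+1}\le2\sigma_j+2\sigma_{j+1}+D\qquad(1\le j\le h-2).
$$
Substituting the first inequality into the second three times, we get $4\sigma_{j+2}\le2\sigma_j+\sigma_{j-1}+D$. In terms of $\eta_j=\sigma_j-D$, this reads
\begin{equation}\label{rec}
4\eta_{j+2}\le2\eta_j+\eta_{j-1}\qquad(1\le j\le h-2).
\end{equation}

Let $\gamma=9/8$. We claim that $\eta_j\le q\gamma^{2-j}$ for $0\le j\le h$. For $j\le2$ this follows from (\ref{size}). Since $2\gamma^2+\gamma^3=2025/512<4$, induction and (\ref{rec}) give
$$
4\eta_{j+2}\le q\gamma^{-j}(2\gamma^2+\gamma^3)\le4q\gamma^{-j},
$$
which proves the claim. A core vertex of depth $h-D$ has height at least $D$, so (\ref{size}) gives $\eta_{h-D}\ge1$. Hence $q\ge\gamma^{h-D-2}$.
\end{proof}

Theorems~\ref{upper} and~\ref{lower} together show that $C^*(d)=2^{\Theta(d)}$.

\begin{corollary}\label{growth}
For every $d\ge0$,
$$
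(9/8)^{\lfloor d/2\rfloor-2}\le C^*(d)\le(d+3)\,2^{(d+3)/2}.
$$
\end{corollary}

The tree $B(h,0)$ does have short multiplicity lists. For its adjacency matrix, $G_v$ depends only on the height of $v$, so $|Z_v|$ is one more than that height. By Lemma~\ref{basic}(c), this matrix has at most $1+2+\cdots+(h+1)$ distinct eigenvalues. This count is well known; compare the path-to-hedge construction of \cite{FHL}. We obtain an exponential gap between $q$ and $q^*$.

\begin{corollary}\label{gap}
The complete binary tree $B=B(h,0)$ satisfies $q(B)\le(h+1)(h+2)/2$. However, for every list $\mathbf m$ of length less than $(9/8)^{h-2}$, the set $\Sigma(B,\mathbf m)$ has measure zero. In particular, no such list is spectrally arbitrary.
\end{corollary}

Thus any proof that $C(d)$ is subexponential would have to produce matrices whose eigenvalues satisfy algebraic relations. We have not determined the best base in Corollary~\ref{growth}.

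\section{$q^*(T)$ for Trees with Large Degrees}

In this section we show that the exponential growth found in Section~5 requires branching vertices of small degree. A vertex with many children can cover all of its tied labels, and then the number of labels grows by only one at each level.

\begin{theorem}\label{high}
Let $T$ be a tree of diameter $d$ in which every vertex has degree at most $2$ or at least $d/2$. Then
$$
q(T)\le q^*(T)\le(d+2)^2.
$$
\end{theorem}

\begin{proof}
Root $T$ so that its height is $h=\lceil d/2\rceil$, and write $h(v)$ for the height of $v$. Call $v$ \emph{good} if it has at most one child or at least $h(v)$ children. A vertex $v\ne r$ with two or more children has degree at least $h$, and so has at least $h-1\ge h(v)$ children. Hence every vertex other than $r$ is good. Similarly, $r$ is good unless it has exactly two children.

Put $g(v)=1+g(c)$ if $v$ has exactly one child $c$, and $g(v)=1$ otherwise. Then $1\le g(v)\le h(v)+1$. We claim that if $v$ is good, and $K$ and $L$ are disjoint sets of positive integers with
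$$
|K|=g(v)\qquad\mbox{and}\qquad|K|+|L|=h(v)+1,
$$
then $T_v$ has a labeling with $K_v=K$ and $L_v=L$. We use induction on $h(v)$, the case $h(v)=0$ being clear.

If $v$ has one child $c$, take $K_c=K\setminus\{\min K\}$ and $L_c=L$. Otherwise $|K|=1$ and $|L|=h(v)$, and there is a map $\phi$ from the set of children of $v$ onto $L$. Each child $c$ has $h(c)+1\le|L|$. We can therefore choose disjoint subsets $K_c$ and $L_c$ of $L$, of the sizes required by the claim, with $\phi(c)\in K_c$. All children are then side children and every label in $L$ is covered, so (L1)--(L3) hold at $v$. This proves the claim.

If $r$ is good, we obtain a labeling with $|K_r|+|L_r|=h+1$. If $r$ has exactly two children $c$ and $c'$, label $T_c$ and $T_{c'}$ by the claim, using four pairwise disjoint sets that avoid $1$. Put $K_r=\{1\}\cup K_c\cup K_{c'}$ and $L_r=L_c\cup L_{c'}$. This is a labeling with $|K_r|+|L_r|\le2h+1$. In either case Theorem~\ref{labelbound} gives $q^*(T)\le(2h+1)^2\le(d+2)^2$.
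\end{proof}

The bound on $q^*(T)$ fails if $d/2$ is replaced by any smaller constant multiple of $d$.

\begin{theorem}\label{sharp}
Let $0<\alpha<1/2$. For every sufficiently large even $d$ there is a tree $T$ of diameter $d$ in which every non-pendant vertex has degree at least $(\frac12-\alpha)d$, and
$$
q^*(T)\ge(9/8)^{\alpha d-3}.
$$
\end{theorem}

\begin{proof}
Let $h=d/2-1$ and $D=\lceil(\frac12-\alpha)d\rceil-1$. For large $d$ we have $1\le D\le h$. The tree $T=B(h,D)$ has diameter $2h+2=d$, and each of its non-pendant vertices has degree at least $D+1\ge(\frac12-\alpha)d$. Since $h-D-2>\alpha d-3$, the result follows from Theorem~\ref{lower}.
\end{proof}

\end{document}
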